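\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\ball}{\mathrm{U}}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\BMet}{BMet}
\DeclareMathOperator{\CPM}{CPM}
\DeclareMathOperator{\BCPM}{BCPM}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
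\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Complexity and type of moduli spaces of metrics]
{The Exact Complexity and the Topological Type of Moduli Spaces of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite metrizable space $X$, we determine the descriptive complexity of the set $\Met(X)$ of compatible metrics inside the space of continuous pseudometrics with the supremum metric. Its continuous inverse images in a metrizable space $P$ are exactly the complements of the projections of $F_\sigma$ subsets of $P\times X$. It follows in ZFC that $\Met(X)$ is Souslin if and only if $X$ is $\sigma$-compact, co-Souslin if and only if $X$ is analytic, and hereditarily Baire if and only if $X$ is countably Menger. We then classify the spaces $\Met(X)$ up to homeomorphism when the set of non-isolated points of $X$ has the same weight as $X$. This covers all separable spaces and all spaces without isolated points. An example shows that the classification fails without this assumption.
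\end{abstract}

\maketitle

\section{Introduction}

Fix a metrizable space $X$. The continuous pseudometrics on $X$ form a space $\CPM(X)$ under uniform convergence. The metrics that generate the topology of $X$ form a subspace $\Met(X)$, and the bounded ones among them form a subspace $\BMet(X)$.

Koshino \cite{Kos22} identified $\BMet(X)$ with a Hilbert space when $X$ is infinite and $\sigma$-compact. In \cite{Kos24} he showed that, for separable $X$, complete metrizability of $\BMet(X)$ forces $\sigma$-compactness of $X$. Extending work of Uda \cite{Uda}, Ishiki and Uda \cite{IU} proved that $X$ is separable whenever $\Met(X)$ is Borel in $\CPM(X)$. The strongest result known to us is due to Ishiki \cite{Ish26}: the set $\Met(X)$, or any one of its components, is Borel if and only if $X$ is $\sigma$-compact. For all other $X$, these results determine neither the complexity of $\Met(X)$ nor its topological type.

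We settle the first problem for every $X$. Let $\Sigma_X(P)$ be the family of projections to $P$ of the $F_\sigma$ subsets of $P\times X$. For infinite $X$ and a subset $A$ of a metrizable space $P$, we prove that $A\in\Sigma_X(P)$ if and only if
\[
\Phi^{-1}(\Met(X))=P\setminus A
\]
for some continuous $\Phi\colon P\to\CPM(X)$ (Theorem~\ref{thm:exact}). We deduce the following equivalences, which also hold for each component (Theorems~\ref{thm:souslin} and~\ref{thm:baire}):
\begin{align*}
\Met(X)\text{ is Souslin}&\iff X\text{ is $\sigma$-compact},\\
\Met(X)\text{ is co-Souslin}&\iff X\text{ is separable and analytic},\\
\Met(X)\text{ is hereditarily Baire}&\iff X\text{ is countably Menger}.
\end{align*}
Since Borel sets are Souslin, the first equivalence strengthens the theorems of \cite{IU} and \cite{Ish26} quoted above. The third complements Ishiki's theorem that $\Met(X)$ is always Baire \cite{Ish24}.

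For the second problem, put
\[
\tau(X)=\sup\{2^{\abs{E}}\mid E\text{ is a closed discrete subset of }X\}.
\]
Suppose that $X$ and $Y$ are infinite, and that each has the same weight as its set of non-isolated points. We prove that
\[
\Met(X)\cong\Met(Y)\iff \tau(X)=\tau(Y)\text{ and }\Sigma_X=\Sigma_Y
\]
(Theorem~\ref{thm:classification}). Weights are taken to be at least $\aleph_0$, so every separable space satisfies the assumption on weights. For instance, all analytic spaces that are not $\sigma$-compact have homeomorphic spaces of metrics, whereas the subsets of $[0,1]$ give $2^{2^{\aleph_0}}$ topological types (Corollary~\ref{cor:separable}). The assumption cannot be omitted (Example~\ref{ex:sharp}). We do not classify $\Met(X)$ when it fails, and we do not treat spaces of ultrametrics or of complete metrics.

The use of continuous families of metrics that degenerate at prescribed parameters comes from \cite{Kos24,Uda,IU,Ish26}. The new ingredient here is a dense convex cone of pseudometrics, called tame, all of which degenerate along a common system of sequences. Let $A\subseteq P$ be the projection of an $F_\sigma$ subset of $P\times X$ that involves only non-isolated points of $X$. We construct a continuous family $\{e_t\}_{t\in P}$ such that, for \emph{every} tame $d$ and every $\varepsilon>0$,
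\[
d+\varepsilon e_t\in\Met(X)\iff t\notin A.
\]
Convexity allows us to patch these families by partitions of unity. The complement of $\Met(X)$ then behaves as an absorbing set, and the uniqueness argument of \cite{BM,BRZ} applies.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} introduces the classes $\Sigma_X$ and states the results that we quote. Section~\ref{sec:descriptive} constructs the tame pseudometrics and determines the complexity of $\Met(X)$. Section~\ref{sec:topological} contains the classification.

\medskip
\noindent\textbf{Conventions and notation.}
We work in ZFC, and all spaces are metrizable. Put $\omega=\{0,1,\dots\}$, $\N=\{1,2,\dots\}$, and $a_+=\max\{a,0\}$. The set of non-isolated points of $X$ is $X'$, and $w(X)$ is the maximum of $\aleph_0$ and the weight of $X$. The distance to the empty set is $\infty$. For $F\subseteq P\times X$, we write $\pr F$ for its projection to $P$ and put $F_t=\{x\mid(t,x)\in F\}$. The symbol $\cong$ means ``is homeomorphic to''. For standard facts on metrizable spaces, see \cite{Eng}.

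\section{Preliminaries}\label{sec:prelim}

This section gives the upper bound for the complexity of $\Met(X)$ and collects the external results used later.

\subsection{Components of spaces of metrics}

The extended metric
\[
\DD(d,e)=\sup_{x,y\in X}\abs{d(x,y)-e(x,y)}
\]
on $\CPM(X)$ is complete. As in \cite{IU}, the classes of the relation $\DD(d,e)<\infty$ are called \emph{components}. They are clopen and convex. One of them is the set $\BCPM(X)$ of bounded continuous pseudometrics. If $d\in\CPM(X)$ and $e\in\Met(X)$, then $d+e\in\Met(X)$. Hence $\PP\cap\Met(X)$ is a dense convex subset of $\PP$ for every component $\PP$ of $\CPM(X)$. These subsets are the \emph{components} of $\Met(X)$, and they are also its connected components.

\subsection{Projections along a space}

We write $\Sigma_X\subseteq\Sigma_Y$ if $\Sigma_X(P)\subseteq\Sigma_Y(P)$ for every space $P$. The members of $\Sigma_{\omega^\omega}(P)$ are the \emph{Souslin} subsets of $P$, that is, the results of the Souslin operation on closed sets. Their complements are \emph{co-Souslin}. A space is \emph{analytic} if it is empty or a continuous image of $\omega^\omega$. In a Polish space the Souslin sets are the analytic sets.

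\begin{lemma}\label{lem:classes}
The following statements hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $\Sigma_X$ is closed under countable unions and continuous inverse images. If $P_0\subseteq P$, then $\Sigma_X(P_0)=\{A\cap P_0\mid A\in\Sigma_X(P)\}$.
\item\label{S2} If $Y$ is an $F_\sigma$ subspace or a continuous image of $X$, then $\Sigma_Y\subseteq\Sigma_X$.
\item\label{S3} If $X$ is $\sigma$-compact, then every member of $\Sigma_X$ is $F_\sigma$.
\item\label{S4} If $X\ne\emptyset$, then every union of $w(X)$ closed sets belongs to $\Sigma_X$.
\item\label{S5} Every member of $\Sigma_X$ is the union of a member of $\Sigma_{X'}$ and $w(X)$ closed sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements \ref{S1} and \ref{S2} follow from the definition, and \ref{S3} holds because projections along compact spaces are closed maps. Choosing a maximal $2^{-m}$-separated set for each $m$ gives countably many closed discrete subsets of $X$ whose cardinalities have sum $w(X)$. If $E$ is closed and discrete and the sets $C_c\subseteq P$ are closed, then $\bigcup_{c\in E}C_c\times\{c\}$ is closed. This proves \ref{S4}. Finally, $X$ has at most $w(X)$ isolated points, which gives \ref{S5}.
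\end{proof}

\begin{lemma}\label{lem:upper}
The set $\CPM(X)\setminus\Met(X)$ belongs to $\Sigma_X(\CPM(X))$.
\end{lemma}

\begin{proof}
Fix $\rho\in\Met(X)$, and let $G_k$ be the set of pairs $(d,x)$ such that
\[
\inf\{d(x,y)\mid\rho(x,y)\ge2^{-k}\}=0.
\]
The projection of $\bigcup_kG_k$ is $\CPM(X)\setminus\Met(X)$. Suppose that $(d_n,x_n)\in G_k$ converges to $(d,x)$. Choose $y_n$ with $\rho(x_n,y_n)\ge2^{-k}$ and $d_n(x_n,y_n)\to0$. Then $d(x,y_n)\to0$, and eventually $\rho(x,y_n)\ge2^{-k-1}$. Thus $\overline{G_k}\subseteq G_{k+1}$, and $\bigcup_kG_k$ is $F_\sigma$.
\end{proof}

\subsection{Analytic sets and Baire spaces}

Let $\mathcal K(Y)$ be the space of compact subsets of $Y$ with the Vietoris topology. A space is \emph{hereditarily Baire} if all its closed subspaces are Baire.

\begin{theorem}[Christensen, Saint Raymond \cite{Chr,SR}]\label{thm:christensen}
If $Y$ is separable and $\mathcal K(Y)$ is analytic, then $Y$ is Polish.
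\end{theorem}

\begin{theorem}[Hurewicz \cite{Hur}; see {\cite[Theorem~21.18]{Kec}} and \cite{vD}]\label{thm:hurewicz}
\leavevmode
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} If an analytic subset $A$ of a Polish space is not $F_\sigma$, then there is a Cantor set $C$ such that $C\setminus A$ is countable and dense in $C$. In particular, $C\cap A\cong\omega^\omega$.
\item\label{H2} A space is hereditarily Baire if and only if it has no nonempty countable closed subspace without isolated points.
\end{enumerate}
\end{theorem}

\subsection{Nonseparable Hilbert spaces}

\begin{theorem}[Banakh--Cauty {\cite[Theorem~2]{BC}}]\label{thm:convex}
A completely metrizable convex subset of a Banach space whose weight $\tau$ is uncountable is homeomorphic to $\ell_2(\tau)$. Here $\tau$ is the weight of the subset.
\end{theorem}

A closed subset $K$ of a space $H\cong\ell_2(\tau)$ is a \emph{$Z$-set} if every continuous map from the Hilbert cube to $H$ is a uniform limit of continuous maps into $H\setminus K$. By the Baire theorem in the space of such maps, a closed set that is a countable union of $Z$-sets is a $Z$-set. A \emph{$Z$-embedding} is an embedding onto a $Z$-set. Given a cover $\mathcal U$, two maps are \emph{$\mathcal U$-close} if their values at each point lie in a common member of $\mathcal U$. We use the standard approximation and unknotting theorems in the following form.

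\begin{theorem}[see \cite{Tor81} and {\cite[Chapters~2 and~3]{Sak}}]\label{thm:zsets}
Let $H\cong\ell_2(\tau)$, where $\tau$ is infinite, and let $\mathcal U$ be an open cover of $H$.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item\label{Z1} Every continuous map from a completely metrizable space of weight at most $\tau$ into $H$ is $\mathcal U$-close to a $Z$-embedding.
\item\label{Z2} There is an open cover $\mathcal V$ of $H$ with the following property. If $K\subseteq H$ is a $Z$-set, then every $Z$-embedding $K\to H$ that is $\mathcal V$-close to the inclusion extends to a homeomorphism of $H$ that is $\mathcal U$-close to the identity.
\end{enumerate}
\end{theorem}

\section{Descriptive Results}\label{sec:descriptive}

Our aim is to show that the bound in Lemma~\ref{lem:upper} is exact. We treat the non-isolated points first and add the isolated points afterwards.

\subsection{Tame functions and pseudometrics}\label{subsec:tame}

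We construct a class of functions that contains partitions of unity, although finitely many of its members never describe the topology near certain points.

Fix a nonempty space $X$ and a metric $\rho\in\Met(X)$ with $\rho\le1$. Write $\ball(x,r)$ for the open $\rho$-balls. Let $N$ be the closed set of points that have no compact neighborhood. Every neighborhood of a point of $N$ contains an infinite closed discrete subset of $X$.

The locally compact space $X\setminus N$ is a topological sum of $\sigma$-compact spaces. Let $S$ consist of one non-isolated point from each summand that has such a point. For $s\in S$, let $X_s$ be its summand, and choose a compact neighborhood $K_s\subseteq X_s\cap\ball(s,\rho(s,N)/2)$ of $s$. Put
\[
S_k=\{s\in S\mid\rho(s,N)\ge2^{-k}\}.
\]
Then $S=\bigcup_kS_k$, and each family $\{K_s\}_{s\in S_k}$ is discrete in $X$.

\begin{lemma}\label{lem:coordinates}
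Let $u_j\colon X\to[0,1]$, $j\in\N$, be continuous. There exist continuous functions $v_j\colon X\to[0,1]$ with $\abs{v_j-u_j}\le1/4$, pairwise disjoint closed discrete sets $D_n$, $n\in\N$, and a function $\iota\colon\bigcup_nD_n\to\N$ such that the following statements hold.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V1} For every $s\in S$ and every $j$, the function $v_j$ is constant near $s$.
\item\label{V2} For every $x\in N$ and every $n$, there are distinct points $c_1,c_2,\ldots$ of $D_n\cap\ball(x,2^{-n})$ such that $\iota(c_i)\to\infty$ and $v_j(c_i)\to v_j(x)$ for all $j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in[0,1]$, let $I_n(a)$ be the smallest closed interval that contains $a$ and has endpoints in $4^{-n}\Z$. In particular, $I_n(a)=\{a\}$ if $a\in4^{-n}\Z$. We have
\begin{align}
I_n(a)&\subseteq I_n(b)&&\text{for all $b$ sufficiently close to $a$},\label{eq:near}\\
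I_{n+1}(b)&\subseteq I_n(a)&&\text{for all }b\in I_n(a).\label{eq:nested}
\end{align}
Starting from $v_j^0=u_j$ and $E_0=\emptyset$, we construct continuous functions $v_j^n\colon X\to[0,1]$ and closed discrete sets $E_n$ on which all the $v_j^n$ take dyadic rational values.

At stage $n$, consider the boxes
\[
Q_n(x)=\prod_{j\le n}I_n(v_j^{n-1}(x)).
\]
Only finitely many boxes occur. Hence there is a locally finite partition of $X$ into sets $L$, not necessarily open, of diameter less than $2^{-n-1}$, on each of which $Q_n$ has a constant value $Q_L$. Call $L$ \emph{active} if $L\setminus E_{n-1}$ contains an infinite closed discrete subset of $X$. For each active $L$, choose such a subset $\{c_{L,i}\mid i\in\N\}$, enumerated without repetition, and put $\iota(c_{L,i})=i$. Let $D_n$ be the union of these subsets, and put $E_n=E_{n-1}\cup D_n\cup S_n$. Both sets are closed and discrete.

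For $c\in E_n$ and $j\in\N$, choose a dyadic rational $q_j(c)\in I_n(v_j^{n-1}(c))$ subject to two requirements. For $c\in E_{n-1}$, we take $q_j(c)=v_j^{n-1}(c)$. For each active $L$, the vectors $(q_j(c_{L,i}))_{j\le n}$ run through all dyadic rational points of $Q_L$, each infinitely often.

Fix $j$. By \eqref{eq:near}, there are continuous functions $\lambda_c\colon X\to[0,1]$, $c\in E_n$, whose supports form a discrete family, such that $\lambda_c=1$ near $c$ and $q_j(c)\in I_n(v_j^{n-1}(y))$ for all $y$ in the support of $\lambda_c$. Put
\[
v_j^n=v_j^{n-1}+\sum_{c\in E_n}\lambda_c\cdot\bigl(q_j(c)-v_j^{n-1}\bigr).
\]
Then $v_j^n=q_j(c)$ near each $c\in E_n$, and $v_j^n(y)\in I_n(v_j^{n-1}(y))$ for all $y$. This completes stage $n$.

The functions $v_j^n$ converge uniformly to a function $v_j$, which agrees with $v_j^n$ on $E_n$. By \eqref{eq:nested},
\begin{equation}\label{eq:trapped}
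v_j(y)\in I_n(v_j^{n-1}(y))\qquad(y\in X,\ n\in\N).
\end{equation}
The case $n=1$ gives $\abs{v_j-u_j}\le1/4$. Given $s\in S$ and $j$, take $n$ so large that $s\in E_n$ and $v_j(s)\in4^{-n}\Z$. For $y$ near $s$ we have $I_{n+1}(v_j^n(y))=\{v_j(s)\}$. Thus \eqref{eq:trapped} implies \ref{V1}.

Let $x\in N$ and $n\in\N$. Choose a neighborhood $U\subseteq\ball(x,2^{-n-1})$ of $x$ that meets only finitely many members of the $n$th partition, contains at most one point of $E_{n-1}$, and satisfies $Q_n(x)\subseteq Q_n(y)$ for all $y\in U$. Since $U$ contains an infinite closed discrete subset of $X$, it meets an active set $L$. Then $L\subseteq\ball(x,2^{-n})$, and \eqref{eq:trapped} gives
\[
(v_j(x))_{j\le n}\in Q_n(x)\subseteq Q_L.
\]
A subsequence of $(c_{L,i})_i$ therefore satisfies \ref{V2}.
\end{proof}

Take a base $\bigcup_j\mathcal A_j$ of $X$ with each family $\mathcal A_j$ discrete. Enumerate the pairs
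\[
\Bigl(\mathcal A_j,\ \min\bigl\{1,\ l\,\rho\bigl(\,\cdot\,,X\setminus\textstyle\bigcup\mathcal A_j\bigr)\bigr\}\Bigr),\qquad j,l\in\N,
\]
as $(\mathcal B_k,u_k)$, $k\in\N$. Apply Lemma~\ref{lem:coordinates} to these functions $u_k$, and fix the resulting $v_k$, $D_n$, and $\iota$.

\begin{definition}
A real function on $X$ is \emph{tame at $x$} if it agrees near $x$ with $\theta(v_1,\dots,v_m)$ for some $m$ and some continuous $\theta\colon\R^m\to\R$. A pseudometric $d\in\CPM(X)$ is \emph{tame at $x$} if the function $d(x,\cdot)$ is tame at $x$. A function or pseudometric is \emph{tame} if it is tame at every point.
\end{definition}

Continuous functions of finitely many tame functions are tame, and so are locally finite sums of tame functions. For $B\in\mathcal B_k$, let $b_{k,B}$ equal $(v_k-1/2)_+$ on $B$ and $0$ elsewhere. This function is tame, because $\mathcal B_k$ is discrete and $v_k\le1/4$ outside $\bigcup\mathcal B_k$. For every neighborhood $U$ of a point $x$, there are $k$ and $B\in\mathcal B_k$ such that
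\begin{equation}\label{eq:base}
B\subseteq U\quad\text{and}\quad b_{k,B}(x)>0.
\end{equation}
The first part of the next proof is the usual argument for smooth partitions of unity \cite{Tor73}.

\begin{lemma}\label{lem:tame}
Every open cover of $X$ is refined by the cozero sets of a locally finite partition of unity consisting of tame functions. The tame pseudometrics form a dense convex cone in $\CPM(X)$.
\end{lemma}

\begin{proof}
Let $\mathcal C_k$ consist of the members of $\mathcal B_k$ that lie in a member of the cover, and put $\beta_k=\sum_{B\in\mathcal C_k}b_{k,B}$. Consider the tame functions
\[
b_{k,B}\cdot\Bigl(1-k\sum_{j<k}\beta_j\Bigr)_+\qquad(k\in\N,\ B\in\mathcal C_k).
\]
For each $x$, by \eqref{eq:base} there is a least $k$ with $\beta_k(x)>0$. One of the functions with this index is positive at $x$. Since $\beta_k$ is bounded away from $0$ on a neighborhood of $x$, all functions of sufficiently large index vanish there. Thus the family is locally finite, and we divide by its sum.

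The tame pseudometrics clearly form a convex cone. Let $d\in\CPM(X)$ and $\varepsilon>0$. Choose a locally finite tame partition of unity $\{p_\alpha\}$ and points $x_\alpha$ such that $d(x,x_\alpha)<\varepsilon$ whenever $p_\alpha(x)>0$. Fix $z\in X$, and put $J(x)=d(x,\cdot)-d(z,\cdot)\in\ell_\infty(X)$, so that $\norm{J(x)-J(y)}=d(x,y)$. The map $q=\sum_\alpha p_\alpha J(x_\alpha)$ is within $\varepsilon$ of $J$. Hence $\norm{q(x)-q(y)}$ is a tame pseudometric within $2\varepsilon$ of $d$.
\end{proof}

In particular, for any two disjoint closed sets there is a tame function $X\to[0,1]$ equal to $0$ on the first and to $1$ on the second. There are also tame functions $\eta_m\colon X\to(0,1]$ such that
\begin{equation}\label{eq:decay}
\eta_m(c)=1/\iota(c)\qquad(c\in D_1\cup\dots\cup D_m).
\end{equation}
To obtain $\eta_m$, take a tame partition of unity $\{p_\alpha\}$ in which each cozero set contains at most one point $c$ of $D_1\cup\dots\cup D_m$. Give $p_\alpha$ the coefficient $1/\iota(c)$ if there is such a point, and $1$ otherwise, and take the sum.

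\subsection{Coding at non-isolated points}

We now construct a family of pseudometrics whose failure to be compatible survives the addition of any tame pseudometric.

\begin{lemma}\label{lem:zero}
Let $G\subseteq P\times X$ be closed. There are continuous functions $g_t\colon X\to[0,1]$, depending continuously on $t\in P$ in the supremum norm, such that the following statements hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} If $(t,x)\notin G$, then $g_t(x)>0$ and $g_t$ is tame at $x$.
\item\label{G2} If $(t,x)\in G$, then $g_t(x)=0$, and $g_t(c)\le1/\iota(c)$ for all $n$ and all $c\in D_n\cap\ball(x,2^{-n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compatible metric on $P$. For $m\in\N$, choose a locally finite partition of unity $\{\psi_{m,\alpha}\}_\alpha$ on $P$ whose cozero sets have diameter at most $2^{-m}$. Let $T_{m,\alpha}$ be the union of the sections $G_t$ with $\psi_{m,\alpha}(t)>0$. Choose a tame function $f_{m,\alpha}\colon X\to[0,1]$ that equals $0$ where $\rho(\cdot,T_{m,\alpha})\le2^{-m}$ and equals $1$ where $\rho(\cdot,T_{m,\alpha})\ge2^{1-m}$. Put
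\[
g_t^m=\eta_m\sum_\alpha\psi_{m,\alpha}(t)f_{m,\alpha},\qquad g_t=\sup_m2^{-m}g_t^m.
\]
Each $g_t^m$ is tame, takes values in $[0,1]$, and depends continuously on $t$ in the supremum norm. The continuity assertions follow by uniform convergence.

Suppose that $(t,x)\notin G$. Since $G$ is closed, $g_t^m(x)=\eta_m(x)>0$ for all large $m$. Thus $g_t$ is bounded away from $0$ near $x$, and there it is the maximum of finitely many of the functions $2^{-m}g_t^m$. This proves \ref{G1}.

Suppose that $(t,x)\in G$. Then $g_t^m$ vanishes on $\ball(x,2^{-m})$, so $g_t(x)=0$. Let $c\in D_n\cap\ball(x,2^{-n})$. For $m\le n$ we have $g_t^m(c)=0$, and for $m>n$ we have $g_t^m(c)\le1/\iota(c)$ by \eqref{eq:decay}. This proves \ref{G2}.
\end{proof}

\begin{proposition}\label{prop:coding}
Let $F$ be an $F_\sigma$ subset of $P\times X'$. There is a continuous map $P\to\CPM(X)$, $t\mapsto e_t$, with $e_t\le1$, such that the following statements hold.
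\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} If $F_t=\emptyset$, then $e_t\in\Met(X)$.
\item\label{A2} If $F_t\ne\emptyset$, then there is $x\in F_t\cup S$ such that $d+\varepsilon e_t\notin\Met(X)$ for every $\varepsilon>0$ and every $d\in\CPM(X)$ that is tame at $x$.
\end{enumerate}
In particular, for tame $d$ and $\varepsilon>0$, we have $d+\varepsilon e_t\in\Met(X)$ if and only if $t\notin\pr F$.
\end{proposition}

\begin{proof}
Write $F\cap(P\times N)$ as an increasing union of closed sets $F^k$. For $s\in S$, use \ref{S3} to write $\pr(F\cap(P\times X_s))$ as an increasing union of closed sets $C_{s,k}$. The sets
\[
G^k=F^k\cup\bigcup_{s\in S_k}C_{s,k}\times K_s\qquad(k\in\N)
\]
are closed and increasing, and $\bigcup_k\pr G^k=\pr F$. Let $g_{k,t}$ be the functions given by Lemma~\ref{lem:zero} for $G^k$. Define
\begin{gather*}
p_{k,t}(x,y)=\sup_{B\in\mathcal B_k}\abs{g_{k,t}(x)b_{k,B}(x)-g_{k,t}(y)b_{k,B}(y)},\\
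e_t=\sum_{k\in\N}2^{-k}p_{k,t}.
\end{gather*}
Since $\mathcal B_k$ is discrete, $p_{k,t}$ is a continuous pseudometric. Moreover, $p_{k,t}\le1$ and $\DD(p_{k,t},p_{k,t'})\le2\norm{g_{k,t}-g_{k,t'}}$. Thus $t\mapsto e_t$ is a continuous map into $\CPM(X)$.

Suppose that $F_t=\emptyset$. Then all the $g_{k,t}$ are positive. Given a neighborhood $U$ of $x$, choose $k$ and $B$ as in \eqref{eq:base}. For every $y\notin U$,
\[
e_t(x,y)\ge2^{-k}g_{k,t}(x)b_{k,B}(x)>0.
\]
This proves \ref{A1}.

Suppose that $F_t\ne\emptyset$. There is a point $x\in(F_t\cap N)\cup S$ such that $(t,x)\in G^k$ for some $k$. Fix $x$ and the least such $k$. Let $\varepsilon>0$, and let $d$ be tame at $x$. By \ref{G1}, the function
\[
f=d(x,\cdot)+\varepsilon\sum_{j<k}2^{-j}p_{j,t}(x,\cdot)
\]
is tame at $x$, and $f(x)=0$. For $j\ge k$ we have $g_{j,t}(x)=0$. Therefore
\begin{equation}\label{eq:split}
(d+\varepsilon e_t)(x,y)\le f(y)+\varepsilon\sup_{j\ge k}g_{j,t}(y)\qquad(y\in X).
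\end{equation}

\smallskip\noindent\textbf{Case 1.} $x\in S$.
By \ref{V1}, the function $f$ vanishes near $x$. For $j\ge k$ we have $\{t\}\times K_x\subseteq G^j$, so $g_{j,t}$ vanishes on $K_x$. Since $x$ is not isolated, \eqref{eq:split} shows that $d+\varepsilon e_t$ is not a metric.

\smallskip\noindent\textbf{Case 2.} $x\in N$.
Choose $n$ so large that $f$ is a continuous function of $v_1,\dots,v_n$ on $\ball(x,2^{-n})$, and take $(c_i)$ from \ref{V2}. Then $f(c_i)\to0$. By \ref{G2}, we have $\sup_{j\ge k}g_{j,t}(c_i)\le1/\iota(c_i)\to0$. Hence $(d+\varepsilon e_t)(x,c_i)\to0$. The $c_i$ are distinct points of a closed discrete set, so they do not converge in $X$. Thus $d+\varepsilon e_t\notin\Met(X)$.
\end{proof}

\subsection{The exact complexity}

It remains to account for the isolated points. As in \cite{Uda,IU}, we use a separate group of points for each closed set to be coded. We say that $A\subseteq P$ is \emph{coded in} a component $\PP$ of $\CPM(X)$ if $\Phi^{-1}(\Met(X))=P\setminus A$ for some continuous $\Phi\colon P\to\PP$.

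\begin{proposition}\label{prop:components}
Let $X$ be infinite, let $\PP$ be a component of $\CPM(X)$, and let $A_0\in\Sigma_{X'}(P)$. Then $A_0$ is coded in $\PP$. Moreover, let $\lambda\le w(X)$ be an infinite cardinal, and assume that $\PP=\BCPM(X)$ or that $\lambda$ has uncountable cofinality. Then $A_0\cup\bigcup_{\alpha<\lambda}C_\alpha$ is coded in $\PP$ for all closed sets $C_\alpha\subseteq P$.
\end{proposition}

\begin{proof}
For the first assertion, choose a tame $d\in\PP$ and use the map $t\mapsto d+e_t$ from Proposition~\ref{prop:coding}. By \ref{S4}, this also proves the second assertion when $X'\ne\emptyset$ and $\lambda\le w(X')$.

In the remaining cases, $X$ has at least $\lambda$ isolated points. Fix $\sigma\in\PP\cap\Met(X)$. We claim that there are $\lambda$ disjoint pairs $\{x_\alpha,y_\alpha\}$ of isolated points with
\begin{equation}\label{eq:pairs}
0<\sigma(x_\alpha,y_\alpha)\le6\min\{\sigma(x_\alpha,X'),\sigma(y_\alpha,X')\}.
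\end{equation}
This is clear if $X'=\emptyset$. Otherwise, fix a dense subset of $X'$ of cardinality at most $w(X')$. For each isolated $x$, choose $a(x)$ in this subset with $\sigma(x,a(x))\le2\sigma(x,X')$. Sort the isolated points by $a(x)$ and by the integer part of $\log_2\sigma(x,X')$. There are at most $w(X')<\lambda$ classes, and two points in one class satisfy \eqref{eq:pairs}. Pairing all but at most one point of each class proves the claim. By the assumption on $\PP$ or $\lambda$, we may pass to $\lambda$ of the pairs and suppose that $\sup_\alpha\sigma(x_\alpha,y_\alpha)<\infty$.

Put $Y=X\setminus\{y_\alpha\mid\alpha<\lambda\}$. Let $r\colon X\to Y$ fix $Y$ and send $y_\alpha$ to $x_\alpha$. By \eqref{eq:pairs}, for $z\in X'$ and any sequence $(z_n)$ in $X$,
\begin{equation}\label{eq:retraction}
z_n\to z\iff r(z_n)\to z.
\end{equation}
Hence $r$ is continuous and $Y'=X'$. By the first assertion, some map $t\mapsto d_t$ codes $A_0$ in the component of $\CPM(Y)$ that contains $\sigma|_{Y^2}$. Define a continuous function $h_t$ on $X$ by $h_t=0$ on $Y$ and
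\[
h_t(y_\alpha)=\min\{1,\dist(t,C_\alpha),\sigma(y_\alpha,X')\}.
\]
Then
\[
\Phi(t)(x,y)=d_t(r(x),r(y))+\abs{h_t(x)-h_t(y)}
\]
defines a continuous map $\Phi\colon P\to\PP$.

If $t\in A_0$, then $\Phi(t)$ is not compatible on $Y$. If $t\in C_\alpha$, then $\Phi(t)(x_\alpha,y_\alpha)=0$. For any other $t$, suppose that $\Phi(t)(z_n,z)\to0$. Then $r(z_n)\to r(z)$ and $h_t(z_n)\to h_t(z)$. If $z\in X'$, then $z_n\to z$ by \eqref{eq:retraction}. If $z$ is isolated, then eventually $z_n$ lies in the finite set $r^{-1}(r(z))$, on which $h_t$ is injective. Thus eventually $z_n=z$. We conclude that $\Phi(t)\in\Met(X)$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $X$ be an infinite metrizable space, and let $A$ be a subset of a metrizable space $P$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} $A$ is the projection of an $F_\sigma$ subset of $P\times X$.
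\item\label{W2} $P\setminus A=\Phi^{-1}(\BMet(X))$ for some continuous $\Phi\colon P\to\BCPM(X)$.
\item\label{W3} $P\setminus A=\Phi^{-1}(\Met(X))$ for some continuous $\Phi\colon P\to\CPM(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{S5} and Proposition~\ref{prop:components} with $\lambda=w(X)$, statement \ref{W1} implies \ref{W2}. Clearly \ref{W2} implies \ref{W3}. By Lemma~\ref{lem:upper} and \ref{S1}, statement \ref{W3} implies \ref{W1}.
\end{proof}

\subsection{Souslin sets and hereditary Baireness}

We apply the coding to particular compact parameter spaces. In the next proof the parameters are compact sets, which makes Theorem~\ref{thm:christensen} available.

\begin{theorem}\label{thm:souslin}
Let $X$ be metrizable, and let $\CC$ be $\Met(X)$ or one of its components.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $\CC$ is Souslin in $\CPM(X)$ if and only if $X$ is $\sigma$-compact. In that case $\CC$ is $G_\delta$.
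\item $\CC$ is co-Souslin in $\CPM(X)$ if and only if $X$ is analytic.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' parts and the $G_\delta$ assertion follow from Lemma~\ref{lem:upper}, \ref{S2}, and \ref{S3}. For the converses, we may assume that $X$ is uncountable and that $\CC=\PP\cap\Met(X)$ for a component $\PP$ of $\CPM(X)$.

If $X$ is separable, let $Z$ be a metrizable compactification of $X$, and put $T=X$. Otherwise, let $Z=[0,1]$, and let $T$ be a subset of cardinality $\aleph_1$ of a Bernstein set. In the second case $T$ is uncountable and contains no Cantor set, so it is not analytic. Put
\[
A=\{K\in\mathcal K(Z)\mid K\cap T\ne\emptyset\}.
\]
In the first case, $A$ is the projection of the closed set $\{(K,x)\mid x\in K\}$, and $\Sigma_X=\Sigma_{X'}$ by Lemma~\ref{lem:classes}. In the second case, $A$ is a union of $\aleph_1$ closed sets. In both cases $A$ is coded in $\PP$ by Proposition~\ref{prop:components}.

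If $\CC$ is Souslin, then $\mathcal K(Z\setminus T)=\mathcal K(Z)\setminus A$ is analytic. By Theorem~\ref{thm:christensen}, the space $Z\setminus T$ is Polish, so $T$ is $\sigma$-compact. If $\CC$ is co-Souslin, then $A$ is analytic, and so is $T=\{z\mid\{z\}\in A\}$. Either conclusion excludes the second case, so $T=X$.
\end{proof}

Call $X$ \emph{countably Menger} if, whenever $U_{n,0}\subseteq U_{n,1}\subseteq\cdots$ is an open cover of $X$ for each $n\in\omega$, there is $a\in\omega^\omega$ with $X=\bigcup_nU_{n,a(n)}$. For separable spaces this is the Menger property. It passes to closed subspaces and fails for $\omega^\omega$. Let $\mathfrak d$ be the cofinality of $\omega^\omega$ in the pointwise order. Recall that $\mathfrak d$ has uncountable cofinality. The link between the Menger property and hereditary Baireness goes back to Hurewicz; see \cite{Kru} for analogous results on hyperspaces.

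\begin{theorem}\label{thm:baire}
Let $X$ be metrizable, and let $\CC$ be $\Met(X)$ or one of its components. Then $\CC$ is hereditarily Baire if and only if $X$ is countably Menger.
\end{theorem}

\begin{proof}
Since $\Met(X)$ is the topological sum of its components, we may assume that $\CC=\PP\cap\Met(X)$ for a component $\PP$.

Suppose that the covers $(U_{n,m})_m$ show that $X$ is not countably Menger. Put $f_x(n)=\min\{m\mid x\in U_{n,m}\}$. Then $\{f_x\mid x\in X\}$ is cofinal in $\omega^\omega$. As $\omega^\omega$ is directed, either $\{f_x\mid x\in X'\}$ or $\{f_x\mid x\notin X'\}$ is cofinal. Let $P$ be the compact space $(\omega+1)^\omega$. In the first case, $\omega^\omega$ is the projection of the closed set
\[
\{(a,x)\in P\times X'\mid a\le f_x\}.
\]
In the second case $w(X)\ge\mathfrak d$, and $\omega^\omega$ is a union of $\mathfrak d$ compact sets. In both cases Proposition~\ref{prop:components} gives a map $\Phi\colon P\to\PP$ that codes $\omega^\omega$. The analytic set $\Phi(\omega^\omega)=\Phi(P)\setminus\CC$ is not $F_\sigma$ in $\Phi(P)$, since its inverse image is not $\sigma$-compact. By \ref{H1} and \ref{H2}, the space $\CC$ is not hereditarily Baire.

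Conversely, suppose that $X$ is countably Menger and that $\CC$ is not hereditarily Baire. By \ref{H2}, the space $\CC$ has a nonempty countable closed subspace $Q$ without isolated points. Start with one point of $Q$, and at step $n$ add, for each point already chosen, a different point of $Q$ within $2^{-n}$ of it. The resulting set is totally bounded and has no isolated points. Its closure $P$ in $\PP$ is compact and has no isolated points, and $P\cap\CC=P\cap Q$ is countable and dense in $P$. By the Baire theorem, the $G_\delta$ set $A=P\setminus\CC$ is not $F_\sigma$. By \ref{H1}, it is not countably Menger.

On the other hand, Lemma~\ref{lem:upper} gives closed sets $G^k\subseteq P\times X$ with $A=\bigcup_k\pr G^k$. For each $n$, let $(V_{n,m})_m$ be an increasing cover of $A$ by open subsets of $P$. By compactness of $P$, the sets
\[
U^k_{n,m}=\{x\in X\mid t\in V_{n,m}\text{ whenever }(t,x)\in G^k\}
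\]
are open, and they cover $X$ for fixed $k$ and $n$. Split $\omega$ into infinite sets $J_k$. For each $k$, choose $a(n)$, $n\in J_k$, such that $X=\bigcup_{n\in J_k}U^k_{n,a(n)}$. Then $A\subseteq\bigcup_nV_{n,a(n)}$. Thus $A$ is countably Menger, a contradiction.
\end{proof}

For example, if $Z$ is discrete, then $\Met(Z)$ is hereditarily Baire exactly when $\abs Z<\mathfrak d$. For the discrete space of cardinality $\aleph_1$ studied in \cite{Uda,IU}, this property is therefore independent of ZFC. Miller and Fremlin \cite{MF} proved in ZFC that some Menger set $X\subseteq\R$ is not $\sigma$-compact. For such $X$, the space $\Met(X)$ is hereditarily Baire but not Souslin.

\section{Topological Results}\label{sec:topological}

We strengthen the coding maps to $Z$-embeddings and use them to construct homeomorphisms. The notation of Subsection~\ref{subsec:tame} remains in force.

\subsection{The ambient components}

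We first compute the weight of a component and find coordinates in which it can be perturbed freely. For $\BCPM(X)$, the conclusion of \ref{E1} below is due to Koshino \cite{Kos22}, who distinguishes the same two cases.

\begin{lemma}\label{lem:ambient}
Let $X$ be noncompact, put $\tau=\tau(X)$, and let $\PP$ be a component of $\CPM(X)$.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} $\PP\cong\ell_2(\tau)$, and $\CPM(X)$ has exactly $\tau$ components.
\item\label{E2} There are a point $o\in X\setminus S$, a Banach space $\EE$, and continuous maps $\pi\colon\PP\to\EE$ and $\Lambda\colon\EE\to\BCPM(X)$ with the following properties. For all $h\in\EE$ and $d\in\PP$, the pseudometric $\Lambda(h)$ is tame at every point other than $o$, and
\[
\Lambda(h)\le\norm h,\qquad\pi(d+\Lambda(h))=\pi(d)+h.
\]
\item\label{E3} $\EE$ is a space of functions with the supremum norm on a disjoint union $\bigsqcup_{n\in\N}\Gamma_n$. Multiplication by the indicator of $\Gamma_n$ projects $\EE$ onto a closed subspace $\EE_n$ of weight $\tau$.
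\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=w(X)$. We first show that $w(\CPM(X))\le\tau$. At the same time we find $o\notin S$ and disjoint closed discrete sets $R_m\subseteq X\setminus\{o\}$, each empty or infinite, such that $\sup_m2^{\abs{R_m}}=\tau$ and every neighborhood of $o$ contains all but finitely many $R_m$.

\smallskip\noindent\textbf{Case 1.} $X$ has a closed discrete subset $R$ of cardinality $\kappa$.
Then $\abs{\CPM(X)}\le2^\kappa=\tau$. Take any $o\notin S$, and put $R_1=R\setminus\{o\}$ and $R_m=\emptyset$ for $m>1$.

\smallskip\noindent\textbf{Case 2.} There is no such subset.
Since $X$ is noncompact, $\kappa$ is uncountable. By the proof of \ref{S4}, it is the supremum of a sequence of infinite cardinals $\kappa_m<\kappa$, and every closed set of weight greater than $\kappa_m$ has a closed discrete subset of cardinality $\kappa_m$. Hence no locally finite sequence of closed sets $Y_m$ satisfies $w(Y_m)>\kappa_m$ for all $m$. Also, every locally finite family of nonempty sets has fewer than $\kappa$ members. It follows that a locally finite union of closed sets of weight less than $\kappa$ has weight less than $\kappa$.

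Let $C$ be the closed set of points all of whose neighborhoods have weight $\kappa$. By the preceding paragraph, $C$ contains no infinite closed discrete set, and every closed set disjoint from $C$ has weight less than $\kappa$. Thus $C$ is compact and nonempty. Take $o\in C\subseteq N$, and choose the sets $R_m$, with $\abs{R_m}=\kappa_m$, in successively smaller neighborhoods of $o$.

Let $r_m(x)$ be a $\rho$-nearest point of $C$ to $x$ if $\rho(x,C)<2^{-m}$, and let $r_m(x)=x$ otherwise. The space $r_m(X)$ has weight less than $\kappa$, so it carries at most $\tau$ continuous pseudometrics. By compactness of $C$, for every $d\in\CPM(X)$ the functions $d\circ(r_m\times r_m)$ converge uniformly to $d$. Thus $\CPM(X)$ lies in the uniform closure of a set of at most $\tau$ functions, and $w(\CPM(X))\le\tau$.

\smallskip
In both cases, put $\Gamma=\bigcup_mR_m$, and choose an involution $c\mapsto c^*$ of $\Gamma$ that has no fixed points and preserves each $R_m$. Let
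\[
\EE=\Bigl\{h\in\ell_\infty(\Gamma)\Bigm| h(c^*)=-h(c)\text{ for all }c,\ \lim_m\norm{h|_{R_m}}=0\Bigr\}.
\]
Splitting $\Gamma$ into invariant sets $\Gamma_n$ with $\abs{\Gamma_n\cap R_m}=\abs{R_m}$ for all $n$ and $m$ gives \ref{E3}.

Choose tame functions $\lambda_c\colon X\to[0,1]$, $c\in\Gamma$, such that $\lambda_c(c)=1$, the function $\lambda_c$ vanishes outside $\ball(c,\rho(c,o)/2)$, and the cozero sets form a discrete family in $X\setminus\{o\}$. Fix $d_0\in\PP$, and put
\begin{align*}
\pi(d)(c)&=(d-d_0)(o,c)-(d-d_0)(o,c^*),\\
\Lambda(h)(x,y)&=\sup_{c\in\Gamma}h(c)_+\abs{\lambda_c(x)-\lambda_c(y)}.
\end{align*}
Continuity of $d-d_0$ gives $\pi(d)\in\EE$. The cozero sets indexed by $R_1\cup\dots\cup R_m$ form a discrete family in $X$, so $\Lambda(h)$ is a uniform limit of continuous pseudometrics. It is tame away from $o$. Both $\pi$ and $\Lambda$ are Lipschitz, and $\Lambda(h)(o,c)=h(c)_+$. This proves \ref{E2}.

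Since $\pi$ is a continuous surjection, $\PP$ has weight $\tau$. Now $\PP-d_0$ is a closed convex set in the Banach space of bounded continuous functions on $X^2$, and $\tau\ge2^{\aleph_0}$. Theorem~\ref{thm:convex} gives $\PP\cong\ell_2(\tau)$.

There are at most $\tau$ components, since they are open. Identify an infinite closed discrete set of cardinality $\lambda$ with $\lambda\times\omega$. For $J\subseteq\lambda$, extend the function $(\alpha,n)\mapsto n1_J(\alpha)$ to a continuous function $f_J$ on $X$. The $2^\lambda$ pseudometrics $\abs{f_J(x)-f_J(y)}$ lie in distinct components. This proves \ref{E1}.
\end{proof}

\subsection{Absorption}

The next proposition moves a $Z$-set slightly so that a prescribed part of it, and no other part, leaves $\Met(X)$.

\begin{proposition}\label{prop:absorption}
Assume that $X$ is not $\sigma$-compact and that $w(X')=w(X)$. Let $\PP$ be a component of $\CPM(X)$.
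\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} $\PP\setminus\Met(X)$ is contained in a countable union of $Z$-sets of $\PP$.
\item\label{B2} Let $L\subseteq K$ be $Z$-sets of $\PP$, let $A\in\Sigma_X(K)$, and let $\mathcal V$ be an open cover of $\PP$. There is a $Z$-embedding $\Psi\colon K\to\PP$ that is $\mathcal V$-close to the inclusion, is the identity on $L$, and satisfies
\[
\Psi(t)\notin\Met(X)\iff t\in A\qquad(t\in K\setminus L).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The closed sets
\[
\bigl\{d\in\PP\bigm|\inf\{d(x,y)\mid\rho(x,y)\ge2^{-k}\}=0\bigr\},\qquad k\in\N,
\]
cover $\PP\setminus\Met(X)$. They are $Z$-sets, because the maps $d\mapsto d+\varepsilon\rho$ avoid them. This proves \ref{B1}.

For \ref{B2}, take the objects of Lemma~\ref{lem:ambient}, and let $\pi_n$ be $\pi$ followed by the projection onto $\EE_n$. Choose a continuous $\varepsilon\colon\PP\to(0,1]$ such that, for each $t$, the closed ball of radius $\varepsilon(t)$ about $t$ lies in a member of $\mathcal V$. Put $P=K\setminus L$ and
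\[
\delta(t)=\tfrac16\min\{\varepsilon(t),\DD(t,L)\},\qquad P_n=\{t\in K\mid\delta(t)\ge2^{1-n}\}.
\]
The space $P$ is completely metrizable, and it is the increasing union of the closed sets $P_n$.

The assumptions imply that $X'$ is infinite and that $w(X'\setminus\{o\})=w(X)$. By Lemma~\ref{lem:classes}, we can therefore write $A\cap P=\pr F$ for an $F_\sigma$ set $F\subseteq P\times(X'\setminus\{o\})$. Let $e_t$ be given by Proposition~\ref{prop:coding} for $F$. The tame members of $\PP$ form a dense convex set. Hence a partition of unity on $P$ gives a continuous map $t\mapsto d_t\in\PP$ with tame values and $\DD(d_t,t)\le\delta(t)$. Put
\[
\Phi(t)=d_t+\delta(t)e_t\qquad(t\in P).
\]

By Theorem~\ref{thm:convex} and \ref{Z1}, there are $Z$-embeddings $j_n\colon P\to\EE_n$ with $\norm{j_n(t)-\pi_n\Phi(t)}\le2^{-n}$ for all $t$. Choose continuous functions $\chi_n\colon P\to[0,1]$ that equal $1$ on $P_n$ and vanish where $\delta\le2^{-n}$. Define
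\[
h(t)=\sum_n\chi_n(t)\bigl(j_n(t)-\pi_n\Phi(t)\bigr).
\]
The series converges uniformly, so $h\colon P\to\EE$ is continuous. Its terms have disjoint supports, so $\norm{h(t)}\le\delta(t)$. Put $\Psi(t)=\Phi(t)+\Lambda(h(t))$ for $t\in P$, and $\Psi(t)=t$ for $t\in L$. Then
\begin{equation}\label{eq:control}
\DD(\Psi(t),t)\le3\delta(t)\quad(t\in K),\qquad\pi_n\Psi=j_n\quad\text{on }P_n.
\end{equation}
The inequality shows that $\Psi$ is continuous, that it is $\mathcal V$-close to the inclusion, and that $\Psi(P)\cap L=\emptyset$. For $t\in P$, the pseudometric $d_t+\Lambda(h(t))$ is tame away from $o$, and $o\notin F_t\cup S$. Thus \ref{A1} and \ref{A2} give the equivalence in \ref{B2}.

By \eqref{eq:control}, the map $\Psi$ is injective on each $P_n$, and hence on $K$. Suppose that $\Psi(t_i)$ converges. If $\delta(t_i)\to0$, then $t_i$ converges to the same limit, which lies in $K$. Otherwise a subsequence lies in some $P_n$, and it converges because $j_n$ is a closed embedding. Thus $\Psi$ is a closed embedding.

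Finally, let $\gamma$ be a continuous map from the Hilbert cube to $\PP$. Approximate $\pi_n\gamma$ by a continuous map $\gamma'$ into $\EE_n\setminus j_n(P)$. The map $\gamma+\Lambda(\gamma'-\pi_n\gamma)$ approximates $\gamma$, and its composition with $\pi_n$ is $\gamma'$. It therefore avoids $\Psi(P_n)$. Hence each $\Psi(P_n)$ is a $Z$-set, and so is the closed set $\Psi(K)=L\cup\bigcup_n\Psi(P_n)$.
\end{proof}

\subsection{The classification}

We first check that $\Sigma_X$ is a topological invariant of $\BMet(X)$. This needs no assumption on weights.

\begin{lemma}\label{lem:invariant}
If $X$ and $Y$ are infinite and $\BMet(X)\cong\BMet(Y)$, then $\Sigma_X=\Sigma_Y$.
\end{lemma}

\begin{proof}
By Lavrentiev's theorem, the homeomorphism extends to a homeomorphism $f$ from a $G_\delta$ set $G\subseteq\BCPM(X)$ onto a $G_\delta$ subset of $\BCPM(Y)$. Let $A\in\Sigma_X(P)$, take $\Phi$ as in \ref{W2}, and put $P_0=\Phi^{-1}(G)$. For $t\in P_0$, we have $t\in A$ if and only if $f(\Phi(t))\notin\Met(Y)$. By Lemma~\ref{lem:upper} and \ref{S1}, there is $A_1\in\Sigma_Y(P)$ with $A\cap P_0=A_1\cap P_0$. The set $P\setminus P_0$ is $F_\sigma$ and is contained in $A$. Hence $A=A_1\cup(P\setminus P_0)\in\Sigma_Y(P)$. The reverse inclusion follows by symmetry.
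\end{proof}

\begin{theorem}\label{thm:classification}
Let $X$ and $Y$ be infinite metrizable spaces with $w(X')=w(X)$ and $w(Y')=w(Y)$. Then every component of $\Met(X)$ is homeomorphic to $\BMet(X)$, and the following statements are equivalent.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $\Met(X)\cong\Met(Y)$.
\item\label{C2} $\BMet(X)\cong\BMet(Y)$.
\item\label{C3} $\tau(X)=\tau(Y)$ and $\Sigma_X=\Sigma_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume \ref{C3}, and put $\tau=\tau(X)$. We show that every component of $\Met(X)$ is homeomorphic to every component of $\Met(Y)$.

If $\tau=\aleph_0$, then both spaces are compact, and $\Met(X)\cong\ell_2\cong\Met(Y)$ by Koshino's theorem \cite{Kos22}. Suppose that $\tau>\aleph_0$, so that neither space is compact. If one of them is $\sigma$-compact, then so is the other, by \ref{S3}, Lemma~\ref{lem:upper}, and Theorem~\ref{thm:souslin}. All components are then completely metrizable convex sets of weight $\tau$, and Theorem~\ref{thm:convex} applies.

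Now suppose that neither space is $\sigma$-compact. We follow the uniqueness proof for absorbing sets \cite{BM,BRZ}. Let $\PP_0$ and $\PP_1$ be components of $\CPM(X)$ and $\CPM(Y)$, and put
\[
A_0=\PP_0\setminus\Met(X),\qquad A_1=\PP_1\setminus\Met(Y).
\]
By \ref{B1}, each $A_i$ is covered by $Z$-sets $Z_{i,k}$, $k\in\omega$. We construct homeomorphisms $f_n\colon\PP_0\to\PP_1$ and an increasing sequence of $Z$-sets $L_n\subseteq\PP_0$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_n(L_n\cap A_0)=f_n(L_n)\cap A_1$, and $f_{n+1}=f_n$ on $L_n$;
\item $Z_{0,k}\subseteq L_{2k+1}$ and $Z_{1,k}\subseteq f_{2k+2}(L_{2k+2})$;
\item $f_{n+1}$ and $f_{n+1}^{-1}$ are uniformly within $2^{-n}$ of $f_n$ and $f_n^{-1}$, respectively.
\end{enumerate}
Start with $L_0=\emptyset$ and any homeomorphism $f_0$, which exists by \ref{E1}.

For $n=2k$, put $L_{n+1}=L_n\cup Z_{0,k}$. Cover $\PP_1$ by open sets $U$ such that $U$ and $f_n^{-1}(U)$ have diameter at most $2^{-n}$. Call this cover $\mathcal U$, and take $\mathcal V$ from \ref{Z2}. Apply \ref{B2} in $\PP_1$ to
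\[
K=f_n(L_{n+1}),\qquad L=f_n(L_n),\qquad A=K\cap f_n(A_0).
\]
This is allowed because $A\in\Sigma_X(K)=\Sigma_Y(K)$ by Lemma~\ref{lem:upper}. Extend the resulting $Z$-embedding to a homeomorphism $g$ of $\PP_1$ that is $\mathcal U$-close to the identity, and put $f_{n+1}=g\circ f_n$. For $n=2k+1$, perform the same step with the two spaces interchanged, using $f_n^{-1}$, $f_n(L_n)$, and $Z_{1,k}$.

By (iii) and completeness, $f_n$ and $f_n^{-1}$ converge uniformly to continuous maps, which are inverse to each other. By (i) and (ii), the first limit maps $A_0$ into $A_1$, and the second maps $A_1$ into $A_0$. Hence $\PP_0\cap\Met(X)\cong\PP_1\cap\Met(Y)$.

Taking $Y=X$ gives the first assertion of the theorem. We have also shown that \ref{C3} implies \ref{C2} and, by the count of components in \ref{E1}, that it implies \ref{C1}. Homeomorphisms preserve connected components, so \ref{C1} implies \ref{C2} by the first assertion. Finally, $\BMet(X)$ has weight $\tau(X)$, by \ref{E1} and the compact case above. Thus \ref{C2} implies \ref{C3} by Lemma~\ref{lem:invariant}.
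\end{proof}

For separable spaces the invariant has a direct description. Write $X\preceq Y$ if $X$ is the union of the values of an upper semicontinuous map from $Y\times\N$ to the compact, possibly empty, subsets of $X$.

\begin{corollary}\label{cor:separable}
Let $X$ and $Y$ be noncompact separable metrizable spaces.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} $\Met(X)\cong\Met(Y)$ if and only if $X\preceq Y$ and $Y\preceq X$.
\item\label{T2} $\Met(X)\cong\Met(\omega^\omega)$ if and only if $X$ is analytic and not $\sigma$-compact.
\end{enumerate}
Moreover, the spaces $\Met(T)$ with $T\subseteq[0,1]$ have exactly $2^{2^{\aleph_0}}$ topological types.
\end{corollary}

\begin{proof}
We have $\tau(X)=\tau(Y)=2^{\aleph_0}$. For \ref{T1}, it suffices to show that $X\preceq Y$ if and only if $\Sigma_X\subseteq\Sigma_Y$. Let $Z$ be a metrizable compactification of $X$. A compact-valued map into $Z$ is upper semicontinuous exactly when its graph is closed. Hence $X\preceq Y$ means that $X\in\Sigma_Y(Z)$. Since $X\in\Sigma_X(Z)$, this follows from $\Sigma_X\subseteq\Sigma_Y$.

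Conversely, let $G\subseteq Z\times Y\times\N$ be closed with projection $X$. Let $F\subseteq P\times X$ be closed, and let $\overline F$ be its closure in $P\times Z$. The set
\[
\{(t,y,n)\mid(t,z)\in\overline F\text{ and }(z,y,n)\in G\text{ for some }z\in Z\}
\]
is closed by compactness of $Z$, and its projection to $P$ is $\pr F$. Thus $\Sigma_X\subseteq\Sigma_Y$.

If $X$ is analytic and not $\sigma$-compact, then it is a continuous image of $\omega^\omega$ and, by \ref{H1}, contains a closed copy of $\omega^\omega$. Hence $\Sigma_X=\Sigma_{\omega^\omega}$ by \ref{S2}. Conversely, this equality implies that $X\in\Sigma_X(Z)$ is analytic and, by \ref{S3}, that $X$ is not $\sigma$-compact. This proves \ref{T2}.

For $T\subseteq[0,1]$, the family $\Sigma_T([0,1])$ contains $T$ and has at most $2^{\aleph_0}$ members. So each class $\Sigma_T$ arises from at most $2^{\aleph_0}$ subsets of $[0,1]$. The last assertion now follows from Theorem~\ref{thm:classification}.
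\end{proof}

We finish by showing that Theorem~\ref{thm:classification} needs its assumption on weights.

\begin{example}\label{ex:sharp}
Let $X$ be discrete of cardinality $\aleph_1$, and put $Y=X\times[0,1]$. Then $\tau(X)=\tau(Y)=2^{\aleph_1}$, and both $\Sigma_X$ and $\Sigma_Y$ consist of the unions of $\aleph_1$ closed sets. The uniformly discrete metrics form an open subset of $\CPM(X)$. Thus $\Met(X)$ and $\BMet(X)$ have nonempty completely metrizable open subsets.

The space $\Met(Y)$ has no such subset. Indeed, let $O\subseteq\CPM(Y)$ be open and nonempty, and let $A\subseteq[0,1]$ be a non-analytic set of cardinality $\aleph_1$. Choose a tame $d\in O$. For small $\varepsilon>0$, Proposition~\ref{prop:coding} gives a continuous map $t\mapsto d+\varepsilon e_t$ from $[0,1]$ into $O$ under which the inverse image of $O\cap\Met(Y)$ is $[0,1]\setminus A$. Hence $O\cap\Met(Y)$ is not $G_\delta$. Therefore \ref{C3} holds, while \ref{C1} and \ref{C2} fail.
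\end{example}

\end{document}
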